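\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}

\begin{document}

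\title[Density of orthonormal wavelet bases]
{Existence and density of orthonormal wavelet bases with irregular translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function $\psi\in L^2(\R^d)$, a group $H$ of invertible matrices and a set $X\subset\R^d$ determine the wavelet system $\{|\det h|^{1/2}\psi(hx-\gamma):h\in H,\ \gamma\in X\}$. We prove that if $H$ is generated by any matrix that is not similar to an orthogonal one, then the functions that generate a complete orthonormal system for some $X$ are dense in the unit sphere of $L^2(\R^d)$. For the remaining matrices no such function exists.

We also prove density for every infinite group that tiles the frequency space, and for every infinite discrete subgroup of $SL_2(\R)$. In particular $SL_2(\Z)$, which acts ergodically, is the dilation group of an orthonormal wavelet. The translation sets can be taken arbitrarily sparse.
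\end{abstract}

\keywords{Orthonormal wavelets, irregular translations, dilation groups, wandering vectors}
\subjclass{Primary: 42C40, Secondary: 42C30, 22E40}
\maketitle

\section{Introduction}

Let $\psi\in L^2(\R^d)$, let $H$ be a subgroup of $GL_d(\R)$ and let $X\subset\R^d$. We study the \emph{wavelet system}
\[
(\psi,H,X)=\{D_hT_x\psi: h\in H,\ x\in X\},
\]
where $T_xf=f(\cdot-x)$ and $D_hf=|\det h|^{-1/2}f(h^{-1}\cdot)$. When the dilations are the powers $a^j$, $j\in\Z$, of one matrix, we write $(\psi,a,X)$. We ask which dilations admit an orthonormal basis of this form, and how large the set of generators is.

The second question was studied by Cabrelli and Molter \cite{CM07}. Letting the matrix $a$ and a lattice $X$ vary, they showed that the generators of Riesz bases are dense in $L^2(\R^d)$, and that the generators of orthonormal systems are dense in the unit sphere. Their orthonormal systems need not be complete, and they left open whether completeness can be achieved. They also recorded an obstruction due to Y.~Wang: if $a$ is fixed and $0\in X$, then a limit of generators is orthogonal to its own dilates.

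The first question was posed for arbitrary translation sets by Wang \cite{Wan02}. Most of what is known about it comes from wavelet sets, that is, from generators whose Fourier transform is a multiple of the indicator of a set $\Omega$. When $0\in X$, this requires that $\Omega$ tile by the transposed dilations and that $X$ be a spectrum of $\Omega$ \cite{Wan02}. Wavelet sets exist for all expansive matrices \cite{DLS97}. After work of Speegle \cite{Spe03} and of Ionascu and Wang \cite{IW06}, the pairs of a matrix and a lattice that admit them were characterized by Bownik and Speegle \cite{BS26}. They never exist when $|\det a|=1$ \cite{LSST06}. Recently van Velthoven and Voigtlaender \cite{vVV26} found orthonormal wavelets for the matrices $\diag(2s,1/2)$, $s\ge1$, and the lattice $\Z^2$, which include a matrix of determinant one. If infinitely many generators are allowed, then orthonormal bases exist exactly when $a$ is not similar to an orthogonal matrix, by a theorem of Larson, Schulz, Speegle and Taylor \cite{LSST06}.

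In this article we answer both questions for every matrix, in the setting of arbitrary translation sets. If $a$ is not similar to an orthogonal matrix, then one generator suffices, and the generators of orthonormal \emph{bases} $(\psi,a,X)$, with this fixed $a$, are dense in the unit sphere (Theorem~\ref{matrix}). This applies to the dyadic dilation, and equally to shears and to hyperbolic toral automorphisms. Under the normalization $0\in X$, Wang's obstruction turns out to be the only one. The same conclusions hold for every infinite group that tiles the frequency space (Theorem~\ref{main}).

We then show that tiling is not needed. A subgroup of $SL_2(\R)$ admits an orthonormal wavelet if and only if it is infinite and discrete, and then the wavelets are dense (Theorem~\ref{plane}). The group $SL_d(\Z)$ admits one exactly when $d=2$ (Corollary~\ref{modular}). Since our sets $X$ can be as sparse as we like, both conditions that govern wavelet sets can fail for an orthonormal wavelet.

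The set $X$ is constructed together with $\psi$ and is not a lattice, and we make no claim about the decay of $\psi$. On the line, density is impossible with lattices (see the remark in section~\ref{sec-matrix}).

The construction rests on a simple observation. A strongly dilated copy $w$ of a function hardly changes under $N$ suitable translations, although these are far apart. Adding $N^{-1/2}w$ to the generator costs little, but the normalized sum of the $N$ translates then contains $w$ itself. The main work is to restore exact orthonormality, which we do in section~\ref{sec-gram} by means of sums of squares.

Some of the ingredients have precedents. The difference between left and right separation in a group was used by F\"uhr and Oussa \cite{FO22} to construct frames of translates, and by Belti\c t\u a and van Velthoven \cite{BvV26} to construct frames of density zero. Generators assembled from many small, distant pieces appear in \cite{FOSZ14}. Hilbert modules were used in wavelet theory in \cite{PR04}, among other places.

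\section{Notation}\label{sec-not}

We write $\cS_d$ for the unit sphere of $L^2=L^2(\R^d)$, and $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. Note that $D_hD_k=D_{hk}$ and $D_hT_y=T_{hy}D_h$. A matrix is \emph{expansive} if all its eigenvalues have modulus greater than one.

A function $f$ is \emph{wandering} if $\{D_hf\}_{h\in H}$ is orthonormal. A \emph{tile} for a countable group $H$ is a measurable set $\Omega$ such that the sets $h^t\Omega$, $h\in H$, partition $\R^d$ up to null sets. The sets of generators are
\begin{align*}
\cW(H)&=\{\psi:(\psi,H,X)\text{ is an orthonormal basis of $L^2$ for some }X\},\\
\cW_0(H)&=\{\psi:(\psi,H,X)\text{ is an orthonormal basis of $L^2$ for some }X\ni0\}.
\end{align*}
The closed span of $(\psi,H,X)$ is $V(\psi,X)$. For fixed $u$ and $X$, the function $\psi\mapsto\dist(u,V(\psi,X))$ is upper semicontinuous on $L^2$, because it is an infimum of continuous functions.

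If $H$ has a wandering vector, for instance if it has a tile or if $\cW(H)\ne\emptyset$, then $H$ is discrete, since $h\mapsto D_hf$ is continuous. If $\cW(H)\neq\emptyset$, then $H$ is also infinite, since translates of finitely many functions never form a frame of $L^2$ \cite{CDH99}. In sections~\ref{sec-gram} and~\ref{sec-main} we therefore assume that \emph{$H$ is infinite and discrete}. Such a group is countable and unbounded in norm.

\section{Grammians and their correction}\label{sec-gram}

In this section we show that a nearly orthonormal system with finitely many translations can be made exactly orthonormal.

Let $\cA$ be the reduced $C^*$-algebra of $H$, that is, the completion of $\ell^1(H)$ in the norm $\|c\|$ of convolution by $c$ on $\ell^2(H)$. Its elements are functions on $H$, with $\|c\|_{\ell^2}\le\|c\|\le\|c\|_{\ell^1}$, and $\tau(c)=c(I)$ is a faithful trace. We write $\chi_h$ for the point mass at $h$ and identify scalars with multiples of $\chi_I$. Terms involving $\chi_{-I}$ are to be omitted if $-I\notin H$. Put
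\[
[f,g](h)=\ip f{D_hg},\qquad D(c)=\sum_hc(h)D_h .
\]

Suppose that $\cC$ is a dense $H$-invariant subspace of $L^2$ such that $[f,g]\in\ell^1(H)$ for all $f,g\in\cC$. For finitely supported $c,c'$ we have
\[
[D(c)f,D(c')g]=c\,[f,g]\,c'^*,\qquad [g,f]=[f,g]^*,\qquad \tau([f,g])=\ip fg .
\]
Hence $[f,f]\ge0$ in $\cA$ and $\|D(c)f\|_2\le\|c\|\,\|f\|_2$, so $D$ extends to a $*$-representation of $\cA$ on $L^2$. The completion $\cM$ of $\cC$ in the norm $\|f\|_*=\|[f,f]\|^{1/2}$ is a Hilbert $\cA$-module \cite[Chapter 1]{Lan95}. In particular the identities above persist, and $\|[f,g]\|\le\|f\|_*\|g\|_*$. Since $\|f\|_2\le\|f\|_*$ and $\tau$ is faithful, $\cM$ is a subspace of $L^2$.

For a finite nonempty set $F\subset\R^d$ let
\[
\cC_F=\{f:T_xf\in\cC\text{ for all }x\in F\},\qquad \|f\|_F=\max_{x\in F}\|T_xf\|_*,
\]
and let $\cM_F\subset L^2$ be the completion of $\cC_F$ in this norm.

\begin{definition}
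The group $H$ is \emph{tame} if there are subspaces $\cC,\cE$ of $L^2$ and a vector $p\ne0$, with $hp\ne\pm p$ for all $h\in H\setminus\{\pm I\}$, such that:
\begin{itemize}
\item[(T1)] $\cC$ is dense and $H$-invariant, and $[f,g]\in\ell^1(H)$ for $f,g\in\cC$.
\item[(T2)] If $f\in\cC$, then $T_yf\in\cC$ for small $y$, and $\|T_yf-f\|_*\to0$ as $y\to0$.
\item[(T3)] $\cE$ is translation invariant, and $\cE\cap\cC_F$ is $\|\cdot\|_F$-dense in $\cC_F$ for each $F$.
\item[(T4)] If $f,g\in\cE$ and $u\in\cC$, there is $k\in\ell^1(H)$ such that, for all real $t$ of large modulus, $T_{tp}f\in\cC$ and $|[T_{tp}f,T_{\pm tp}g]|+|[T_{tp}f,u]|\le k$ pointwise on $H$.
\end{itemize}
\end{definition}

\begin{lemma}\label{tile}
If $H$ has a tile $\Omega$, then $H$ is tame. Any $p\neq0$ with $hp\ne\pm p$ for all $h\ne\pm I$ can be used.
\end{lemma}

\begin{proof}
Almost every $p$ is of this kind. Let $\cC=\cE$ consist of the functions whose Fourier transform vanishes outside finitely many of the sets $h^t\Omega$. Once these sets are fixed for $f$ and $g$, the function $[f,g]$ is supported in a fixed finite subset of $H$ and is bounded by $\|f\|_2\|g\|_2$. Translations do not change $|\hat f|$, so (T1)--(T4) follow.
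\end{proof}

For the rest of this section $H$ is tame. By (T1) and (T3), $\cE$ is dense in $L^2$. We have $[T_{tp}f,T_{\pm tp}g](h)=\ip f{T_{t(\pm hp-p)}D_hg}$. So (T4), the Riemann--Lebesgue lemma and dominated convergence give, for $f,g\in\cE$ and $|t|\to\infty$, the following limits in $\cA$:
\begin{equation}\label{limits}
\begin{gathered}
{}[T_{tp}f,T_{tp}g]\to\ip fg,\qquad
[T_{tp}f,T_{-tp}g]\to\ip f{D_{-I}g}\chi_{-I},\\
[T_{tp}f,u]\to0 .
\end{gathered}
\end{equation}
The last one extends from $u\in\cC$ to $u\in\cM$, since $\|T_{tp}f\|_*$ stays bounded.

The \emph{Grammian} of $f\in\cM_F$ is the matrix $G_F(f)=([T_xf,T_yf])_{x,y\in F}$. The system $(f,H,F)$ is orthonormal if and only if $G_F(f)$ is the identity matrix $\one$. For an $F\times F$ matrix $E$ over $\cA$ we put $|E|=\sum_{x,y}\|E_{xy}\|$. We call $E$ \emph{admissible} if $E_{yx}=E_{xy}^*$, the number $\tau(E_{xx})$ does not depend on $x$, and, when $-I\in H$, each $E_{xy}(-I)$ is real. Grammians are admissible, the last condition holding because $T_{-x}D_{-I}T_y$ is self-adjoint.

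\begin{definition}
A matrix $E$ belongs to $\cP_F$ if for every $\eta>0$ and every finite $U\subset\cM$ there is $\phi\in\cC_F$ with
\[
|G_F(\phi)-E|<\eta,\qquad \|[T_x\phi,u]\|<\eta\quad(x\in F,\ u\in U).
\]
\end{definition}

Given $\vf\in\cM_F$, we may include the functions $T_x\vf$ in $U$, and so make $G_F(\vf+\phi)$ as close as we wish to $G_F(\vf)+E$. In particular $\cP_F$ is a closed convex cone of admissible matrices.

Consider the group algebra of $\{T_xD_h:x\in\R^d,h\in H\}$, whose elements are formal finite linear combinations. For such an element $\beta$, let $\rho(\beta)$ be the $F\times F$ matrix for which $\rho(\beta)_{xy}(h)$ is the coefficient of $T_{-x}D_hT_y$ in $\beta$. Thus $\rho(1)=\one$.

\begin{lemma}\label{squares}
For every $b$ in this group algebra, $\rho(bb^*)\in\cP_F$.
\end{lemma}

\begin{proof}
Write $b=\sum_jb_jS_j$ with $S_j=T_{x_j}D_{h_j}$. For $g\in\cE$ put $\phi_t=\sum_jb_jS_jT_{tp}g$. Then
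\[
T_x\phi_t=\sum_jb_jD_{h_j}T_{tp}T_{n(x,j)}g,\qquad n(x,j)=h_j^{-1}(x+x_j).
\]
So $\phi_t\in\cC_F$ for large $t$. By \eqref{limits}, $[T_x\phi_t,u]\to0$ for all $u\in\cM$, and
\[
[T_x\phi_t,T_y\phi_t]\to\sum_{j,l}b_j\overline{b_l}\,\ip{T_{n(x,j)}g}{T_{n(y,l)}g}\,\chi_{h_jh_l^{-1}} .
\]
Take $g$ close to the normalized indicator of a very small ball. The inner products are then as close as we wish to $1$ when $n(x,j)=n(y,l)$, and to $0$ otherwise. The two conditions $n(x,j)=n(y,l)$ and $h=h_jh_l^{-1}$ say exactly that $S_jS_l^{-1}=T_{-x}D_hT_y$. Hence the limit is as close as we wish to $\rho(bb^*)_{xy}$.
\end{proof}

We say that $F$ is \emph{generic} if the relation
\begin{equation}\label{relation}
h(y-y')=x-x',\qquad h\in H,\quad x,x',y,y'\in F,\quad y\ne y',
\end{equation}
has only the trivial solutions $(h,x,x')=(I,y,y')$ and $(h,x,x')=(-I,y',y)$. One-point sets are generic.

\begin{lemma}\label{interior}
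Let $F$ be generic and $E$ admissible. Then $E+\kappa\one\in\cP_F$ for all $\kappa\ge3|E|$. Moreover, $\cP_{\{0\}}$ contains every positive element of $\cA$.
\end{lemma}

\begin{proof}
For a finitely supported $c$ on $H$ put $\rho_{xy}(c)=\rho(T_{-x}D(c)T_y)$, with $D(c)$ read as a formal sum. We have $T_{-x}D_hT_y=T_{-x'}D_{h'}T_{y'}$ if and only if $h=h'$ and $h(y-y')=x-x'$. Since $F$ is generic, the only entries that can be nonzero are these:
\begin{itemize}
\item for $x\neq y$, $\rho_{xy}(c)$ has $c$ at $(x,y)$ and $c(-I)\chi_{-I}$ at $(y,x)$;
\item $\rho_{xx}(c)$ has $c$ at $(x,x)$ and $\tau(c)$ in the other diagonal positions.
\end{itemize}
So $\rho_{xy}$ extends continuously to $\cA$. Apply Lemma~\ref{squares} to $b=T_{-x}D(c)$ and to $b=1+T_{-x}D(c)T_y$, and pass to the limit. For all $c\in\cA$ we get
\[
\rho_{xx}(cc^*)\in\cP_F,\qquad \one+\rho_{xy}(c)+\rho_{yx}(c^*)+\rho_{xx}(cc^*)\in\cP_F .
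\]
The first inclusion proves the last assertion. If $\|c\|\le1$, we may add $\rho_{xx}(1-cc^*)$ to the second matrix. After scaling,
\begin{equation}\label{elementary}
2\|c\|\one+\rho_{xy}(c)+\rho_{yx}(c^*)\in\cP_F\qquad(c\in\cA,\ x,y\in F).
\end{equation}

Now put $e_0=\tau(E_{xx})$, $c_{xx}=E_{xx}-e_0$, and $c_{xy}=E_{xy}-\frac12E_{xy}(-I)\chi_{-I}$ for $x\ne y$. Admissibility gives $c_{yx}=c_{xy}^*$ and $E=e_0\one+\sum_{x,y}\rho_{xy}(c_{xy})$. Summing \eqref{elementary} with $c=c_{xy}/2$ over all ordered pairs, we find that $E+(\sum\|c_{xy}\|-e_0)\one\in\cP_F$. This suffices, since $\|c_{xy}\|\le2\|E_{xy}\|$, $|e_0|\le|E|$ and $\one\in\cP_F$.
\end{proof}

\begin{lemma}\label{exact}
Let $F$ be generic and $\vf\in\cM_F$. Let $B$ be a matrix such that $B-G_F(\vf)-\kappa\one\in\cP_F$ for some $\kappa>0$. Given $u\in\cM$ and $\eta>0$, there is $\vf'\in\cM_F$ with $G_F(\vf')=B$ and
\[
\|[T_x(\vf'-\vf),u]\|\le\eta\quad(x\in F),\qquad
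\|\vf'-\vf\|_2^2\le\|\vf'\|_2^2-\|\vf\|_2^2+2\eta .
\]
\end{lemma}

\begin{proof}
Let $\vf_0=\vf$ and $\kappa_n=2^{-n}\kappa$. Suppose that $E_n=B-G_F(\vf_n)-\kappa_n\one$ lies in $\cP_F$. Choose $\phi_n\in\cC_F$ with $|G_F(\phi_n)-E_n|\le\kappa_n$, such that the error
\[
Z_n=G_F(\vf_n+\phi_n)-G_F(\vf_n)-E_n
\]
satisfies $3|Z_n|\le\kappa_{n+1}$, and such that the brackets of $T_x\phi_n$ with $u$ and with $T_x\vf$ have norm at most $2^{-n-1}\eta$ for $x\in F$. Put $\vf_{n+1}=\vf_n+\phi_n$. Then $E_{n+1}=\kappa_{n+1}\one-Z_n$ lies in $\cP_F$ by Lemma~\ref{interior}, and the induction continues.

For $n\geq1$ we have $\|\phi_n\|_F^2\le3\kappa_n$. So $\vf_n$ converges in $\cM_F$ to some $\vf'$, and $G_F(\vf')=B$. The first inequality holds by construction. The second follows from $|\ip{\vf'-\vf}{\vf}|\le\eta$.
\end{proof}

\section{Density of the set of orthonormal generators}\label{sec-main}

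We can now state the main theorem.

\begin{theorem}\label{main}
Let $H$ be a tame group, for example an infinite group with a tile. Then $\cW(H)$ is dense in $\cS_d$, and the closure of $\cW_0(H)$ is the set of all wandering vectors.

More precisely, let $f$ be wandering, let $\ve>0$, and let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There exist $\psi\in L^2$ and a set $X\ni0$ such that
\begin{itemize}
\item $\|f-\psi\|_2<\ve$,
\item $(\psi,H,X)$ is an orthonormal basis of $L^2(\R^d)$,
\item $\#\{x\in X:|x|\le r\}\le\omega(r)$ for all $r\ge0$.
\end{itemize}
\end{theorem}

The set $X$ will be a union of finite clusters. Each cluster captures a part of what is missing from the span, at the price of a small scalar term in the Grammian. After many clusters have been added, all these terms are cancelled at once.

Call $Y=\{y_1,\dots,y_N\}$ \emph{$R$-spread} if the points $\sum n_iy_i$ that correspond to distinct integer vectors with $|n_i|\le N$ are at mutual distance greater than $R$.

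\begin{lemma}\label{cluster}
Let $F$ be generic, $N\ge2$ and $R>1$. There are $h\in H$ with $\|h\|>R$ and an $R$-spread set $Y$ of $N$ points, with $|h^{-1}y|<1/R$ for $y\in Y$, such that $F\cup(tp+Y)$ is generic for infinitely many $t\in\N$.
\end{lemma}

\begin{proof}
Take an $R$-spread set of real numbers $s_1,\dots,s_N$. Choose $h\in H$ with $\|h\|>R\max|s_i|$ and a unit vector $e$ with $|h^{-1}e|=1/\|h\|$. The points $y_i=s_ie$ are $R$-spread and satisfy $|h^{-1}y_i|<1/R$. Both conditions are open in $(\R^d)^N$.

If a point $y$ is added to a generic set, each relation \eqref{relation} that involves $y$ is an affine equation for $y$. Its linear part is $\pm I$, $\pm h$ or $\pm h\pm I$. If this part vanishes, the equation says that the other two points coincide, and the relation is trivial. Otherwise the solutions form a null set. By Fubini's theorem, for almost every $Y$ the set $F\cup(tp+Y)$ is generic for all $t\in\N$.
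\end{proof}

A real symmetric $F\times F$ matrix $K$, with zero diagonal and operator norm at most one, is called \emph{balanced} if $\one-K=\rho(bb^*)$ for some $b$ that involves only translations. Viewing $b$ as a finitely supported function on $\R^d$, this means that $(bb^*)(y-x)=(\one-K)_{xy}$ for $x,y\in F$. The zero matrix is balanced.

\begin{lemma}\label{balanced}
Let $K$ be balanced on $F$, and let $K_N$ be the $N\times N$ matrix with zero diagonal and all other entries equal to $1/N$. If $R$ is large enough and $Y$ is an $R$-spread set of $N$ points, then $K\oplus K_N$ is balanced on $F\cup(z+Y)$ for all large $|z|$.
\end{lemma}

\begin{proof}
Let $b$ correspond to $K$, and let $R>\diam F+\max\{|s|:(bb^*)(s)\ne0\}$. Consider the Vandermonde sum over all permutations $\pi$ of $\{1,\dots,N\}$,
\[
b_Y=(N!)^{-1/2}\sum_\pi\operatorname{sgn}(\pi)\,T_{\pi(1)y_1+\dots+\pi(N)y_N}.
\]
The points of the support of $b_Yb_Y^*$ are more than $R$ apart, and its value at $0$ is $1$. For $i\ne l$, a pair $\pi,\pi'$ contributes to its value at $y_i-y_l$ exactly when $\pi(i)=\pi(l)+1$ and $\pi'$ is obtained by exchanging these two values. There are $(N-1)!$ such pairs, so that value is $-1/N$.

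Put $b'=bb_Y$. By the choice of $R$, the function $b'b'^*$ agrees with $bb^*$ on $F-F$ and with $b_Yb_Y^*$ on $Y-Y$. It vanishes on $\pm(z+Y-F)$ when $|z|$ is large. Finally, $\|K_N\|\le1$.
\end{proof}

The next lemma is the basic step of the construction.

\begin{lemma}\label{step}
Let $F$ be generic and let $\vf\in\cM_F$ satisfy $G_F(\vf)=\alpha\one+\lambda K$, where $1\le\alpha\le2$, $0<\lambda\le1/2$ and $K$ is balanced. Let $u\in\cM$ with $\|u\|_*\le1$, and put $\Delta=\dist(u,V(\vf,F))^2$.

For every $\eta>0$ there are a generic set $F'\supset F$ and $\vf'\in\cM_{F'}$ such that $G_{F'}(\vf')=\alpha'\one+\lambda K'$ with $K'$ balanced, $\alpha\le\alpha'<\alpha+\eta$, and
\[
\|\vf'-\vf\|_2<\eta,\qquad
\dist(u,V(\vf',F'))^2\le\Delta-\tfrac{\lambda}{3}\Delta^2+\eta .
\]
We can also arrange that $\omega(|x|)\ge\#F'$ for all $x\in F'\setminus F$.
\end{lemma}

\begin{proof}
Let $n=\#F$. We fix first a large integer $N$, and then a number $\delta>0$ that is small in terms of $N$. The constants in $O(\cdot)$ are absolute.

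\medskip\noindent$\bullet$ \emph{The function to be captured.}
The scalar matrix $A=\alpha\one+\lambda K$ is positive definite. The functions $e_x=\sum_y(A^{-1/2})_{xy}T_y\vf$ satisfy $[e_x,e_y]=\one_{xy}$. Put
\[
r=u-\sum_{x\in F}D([u,e_x])e_x\in\cM .
\]
Then $[r,T_x\vf]=0$ for $x\in F$, and $u-r\in V(\vf,F)$. Hence $\ip ur=\|r\|_2^2=\Delta$ and $[r,r]\le[u,u]\le1$. By Lemma~\ref{interior}, $1-[r,r]\in\cP_{\{0\}}$. We add to $r$ a function given by the definition of this cone, and approximate the sum in $\cC$. This gives $v\in\cC$ with
\[
\|[v,v]-1\|<\delta,\qquad\|[v,T_x\vf]\|<\delta\quad(x\in F),\qquad|\ip uv-\Delta|<\delta .
\]

\medskip\noindent$\bullet$ \emph{The cluster.}
Take $h$ and $Y$ from Lemma~\ref{cluster} and let $w=D_hv$. If $R$ is large enough, then Lemma~\ref{balanced} applies, $w\in\cC_Y$, and for distinct $y,y'\in Y$,
\begin{equation}\label{three}
\|T_yw-w\|_*<\delta,\qquad|\ip{T_y\vf}{T_{y'}\vf}|<\delta,\qquad
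\int|\hat w(\xi)\hat\vf(-\xi)|\,d\xi<\delta .
\end{equation}
Indeed, $T_yw=D_hT_{h^{-1}y}v$, so (T2) gives $w\in\cC_Y$ and the first inequality. The second holds because $|y-y'|>R$. If $\hat v$ and $\hat\vf$ are bounded with compact support, the integral is at most a constant times $\prod_i\min(s_i,1/s_i)^{1/2}\le\|h\|^{-1/2}$, where the $s_i$ are the singular values of $h$. By approximation it tends to zero as $\|h\|\to\infty$ in general.

\medskip\noindent$\bullet$ \emph{The new generator.}
By (T3) there are $\vf_1\in\cE\cap\cC_F$ and $w_1\in\cE\cap\cC_Y$ with $\|\vf_1-\vf\|_F<\delta$ and $\|w_1-w\|_Y<\delta$. With $z=tp$ and $\sigma=\sqrt{\lambda/N}$, define
\[
F'=F\cup(z+Y),\qquad\tilde\vf=\vf_1+\sigma T_{-z}w_1 .
\]
For $x\in F$ and $y\in Y$,
\[
T_x\tilde\vf=T_x\vf_1+\sigma T_{-z}T_xw_1,\qquad
T_{z+y}\tilde\vf=T_zT_y\vf_1+\sigma T_yw_1 .
\]
So $\tilde\vf\in\cC_{F'}$ for large $t$. By \eqref{limits}, as $t\to\infty$,
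\begin{align*}
[T_x\tilde\vf,T_{x'}\tilde\vf]&\to[T_x\vf_1,T_{x'}\vf_1]+\sigma^2\ip{T_xw_1}{T_{x'}w_1},\\
[T_x\tilde\vf,T_{z+y}\tilde\vf]&\to\sigma[T_x\vf_1,T_yw_1]+\sigma\ip{T_xw_1}{D_{-I}T_y\vf_1}\chi_{-I},\\
[T_{z+y}\tilde\vf,T_{z+y'}\tilde\vf]&\to\ip{T_y\vf_1}{T_{y'}\vf_1}+\sigma^2[T_yw_1,T_{y'}w_1],\\
[u,T_{z+y}\tilde\vf]&\to\sigma[u,T_yw_1].
\end{align*}
By \eqref{three} and the choice of $v$, these four limits are within $O(\delta)$ of
\[
A_{xx'}+\sigma^2\ip{T_xw}{T_{x'}w},\qquad0,\qquad\alpha\one_{yy'}+\lambda/N,\qquad\sigma[u,w],
\]
respectively. Let $K'=K\oplus K_N$. Since $\sigma^2\le1/(2N)$ and $\|w\|_2=1+O(\delta)$, for small $\delta$ and large $t$ we have
\begin{equation}\label{near}
|G_{F'}(\tilde\vf)-(\alpha+\sigma^2)\one-\lambda K'|\le n^2/N,\qquad
\|[u,T_{z+y}\tilde\vf]-\sigma[u,w]\|=O(\delta).
\end{equation}
Fix such a $t$ for which $F'$ is generic, $K'$ is balanced, and $\omega(|z+y|)\ge n+N$ for all $y\in Y$.

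Put $\alpha'=\alpha+\sigma^2+4n^2/N$. By \eqref{near} and Lemma~\ref{interior}, Lemma~\ref{exact} applies to $\tilde\vf$ with $B=\alpha'\one+\lambda K'$ and $\kappa=n^2/N$. Using it with tolerance $\delta$, we obtain $\vf'\in\cM_{F'}$ such that
\[
G_{F'}(\vf')=B,\qquad\|[T_x(\vf'-\tilde\vf),u]\|\le\delta\quad(x\in F'),
\]
and $\|\vf'-\tilde\vf\|_2^2\le5n^2/N+2\delta$. Thus $\|\vf'-\vf\|_2=O(n/\sqrt N)$.

\medskip\noindent$\bullet$ \emph{The gain.}
Let $q=N^{-1/2}\sum_{y\in Y}D_{h^{-1}}T_{z+y}\vf'\in V(\vf',F')$. The form of $B$ shows that $q\perp V(\vf',F)$ and $\|q\|_2^2\le\alpha'+\lambda\le3$. Since $[u,w](h^{-1})=\ip uv$, \eqref{near} gives $\ip uq=\sqrt\lambda\,\Delta+O(\delta\sqrt N)$. Therefore
\[
\dist(u,V(\vf',F'))^2\le\dist(u,V(\vf',F))^2-\tfrac\lambda3\Delta^2+O(\delta\sqrt N).
\]
By upper semicontinuity, the first term on the right is at most $\Delta+\eta/2$ when $N$ is large in terms of $u,\vf,F$ and $\eta$. All the assertions follow.
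\end{proof}

\begin{lemma}\label{round}
Let $F$ be generic and let $\psi\in\cM_F$ satisfy $G_F(\psi)=\one$. Given $u\in\cC$ and $\ve>0$, there are a generic $F'\supset F$ and $\psi'\in\cM_{F'}$ such that
\[
G_{F'}(\psi')=\one,\qquad\|\psi'-\psi\|_2<\ve,\qquad\dist(u,V(\psi',F'))<\ve .
\]
\end{lemma}

\begin{proof}
We may assume that $\|u\|_*\le1$. Fix a small $\lambda>0$. Starting from $\psi$, with $\alpha=1$ and $K=0$, apply Lemma~\ref{step} repeatedly, with tolerances $\eta_j$ such that $\sum\eta_j<\lambda$. As long as the squared distance from $u$ to the span is at least $\lambda$, the $j$-th step lowers it by at least $\lambda^3/3-\eta_j$. So after finitely many steps we reach $F'$, $\vf$ and a balanced $K$ with
\[
G_{F'}(\vf)=\alpha\one+\lambda K,\quad1\le\alpha<1+\lambda,\quad\|\vf-\psi\|_2<\lambda,\quad\dist(u,V(\vf,F'))^2<\lambda .
\]
The system $(\vf,H,F')$ is a Riesz basis of its span with lower bound $1-\lambda$. Hence
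\begin{equation}\label{energy}
\sum_{x\in F'}\|[u,T_x\vf]\|_{\ell^2}^2\ge(1-\lambda)(\|u\|_2^2-\lambda).
\end{equation}

Let $B=(1+3\lambda)\one$. By Lemma~\ref{squares},
\[
B-G_{F'}(\vf)-\lambda\one=(1+\lambda-\alpha)\one+\lambda(\one-K)\in\cP_{F'} .
\]
Lemma~\ref{exact}, with a small tolerance, gives $\vf'$ with Grammian $B$ and $\|\vf'-\vf\|_2^2\le4\lambda$, such that replacing $\vf$ by $\vf'$ changes the left side of \eqref{energy} by at most $\lambda$. Put $\psi'=(1+3\lambda)^{-1/2}\vf'$. Then $(\psi',H,F')$ is orthonormal, $\|\psi'-\psi\|_2=O(\sqrt\lambda)$, and the projection of $u$ onto $V(\psi',F')$ has squared norm at least $\|u\|_2^2-O(\lambda)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}
$\bullet$ We first approximate the wandering vector $f$ by a wandering vector in $\cM$. Take $g\in\cC$ close to $f$ in $L^2$, and let $c=[g,g]$. By continuous functional calculus define
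\[
n=(c^{1/2}-1)_+,\qquad m=nc^{-1/2},\qquad k=n^{1/2}c^{-1/2},
\]
where all three functions are taken to vanish on $[0,1]$. Then $\|D(m)g\|_2^2=\tau(n^2)$ and $\ip{D(m)g}g=\tau(n^2)+\tau(n)$. Since $f$ is wandering, $\|D(n^{1/2})f\|_2^2=\tau(n)$, and so
\[
|\ip{D(m)g}f|=|\ip{D(k)g}{D(n^{1/2})f}|\le\tau(n).
\]
It follows that $\|D(m)g\|_2^2\le|\ip{D(m)g}{g-f}|$. Thus $g_1=g-D(m)g$ satisfies $\|g_1-f\|_2\le2\|g-f\|_2$, and $[g_1,g_1]=\min(c,1)\le1$.

By Lemma~\ref{interior} we can apply Lemma~\ref{exact} to $g_1$, with $F=\{0\}$ and $B=1+\kappa$ for a small $\kappa>0$. The correction is small in $L^2$, because $\|g_1\|_2$ is close to one. After normalizing we obtain $\psi_0\in\cM$ with $[\psi_0,\psi_0]=1$ and $\|\psi_0-f\|_2<\ve/2$.

\medskip\noindent$\bullet$ Let $(u_j)_{j\ge1}$ be a sequence in $\cC$ that is dense in $L^2$ and repeats each of its terms infinitely often. Starting from $\psi_0$ and $F_0=\{0\}$, Lemma~\ref{round} gives increasing sets $F_j$ and orthonormal systems $(\psi_j,H,F_j)$ with $\dist(u_j,V(\psi_j,F_j))<1/j$. By upper semicontinuity, this inequality persists on a closed ball around $\psi_j$. We take the later increments so small that they are summable, that their total is less than $\ve/2$, and that the sequence never leaves any of these balls once it has reached the center.

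Let $\psi=\lim\psi_j$ and $X=\bigcup F_j$. The system $(\psi,H,X)$ is orthonormal, by continuity of each inner product. It is complete, since $\dist(u_j,V(\psi,X))<1/j$ for all $j$.

Points are added only through Lemma~\ref{step}. Given $r$, let $F'$ be the set produced by the last step that added a point $x$ with $|x|\le r$. Then $X$ has at most $\#F'\le\omega(|x|)\le\omega(r)$ points in that ball. If there is no such step, it has only the point $0$.

\medskip\noindent$\bullet$ The set of wandering vectors is closed and contains $\cW_0(H)$, so it is the closure of $\cW_0(H)$. Finally, let $g\in\cE$ have norm one. By \eqref{limits}, $c_t=[T_{tp}g,T_{tp}g]\to1$. For large $t\in\N$ the function $D(c_t^{-1/2})T_{tp}g$ is therefore wandering and close to $T_{tp}g$. Approximate it by the generator of an orthonormal basis $(\psi,H,X)$. This basis is also $(T_{-tp}\psi,H,X+tp)$, and $T_{-tp}\psi$ is close to $g$. Since $\cE$ is dense, $\cW(H)$ is dense in $\cS_d$.
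\end{proof}

\section{The case of a single matrix}\label{sec-matrix}

For one dilation matrix we obtain a complete answer.

\begin{theorem}\label{matrix}
For $a\in GL_d(\R)$ the following are equivalent:
\begin{enumerate}
\item $a$ is not similar to an orthogonal matrix;
\item some system $(\psi,a,X)$ is an orthonormal basis of $L^2(\R^d)$;
\item the generators of the orthonormal bases $(\psi,a,X)$ are dense in $\cS_d$.
\end{enumerate}
If $a$ is expansive and $p$ is any nonzero vector, then \textup{(3)} holds with translation sets $X\subset\{p,2p,3p,\dots\}$.
\end{theorem}

\begin{proof}
Clearly (3) implies (2). If $a$ is similar to an orthogonal matrix, then $a^j\to I$ along a sequence of nonzero integers, and (2) fails. Otherwise the powers of $a$ are distinct and have a tile, by the cross-section theorem of \cite{LSST06}. Then (3) follows from Lemma~\ref{tile} and Theorem~\ref{main}.

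Let $a$ be expansive. Every $p\ne0$ can be used in Lemma~\ref{tile}, so it is enough to prove Lemma~\ref{cluster} with $Y\subset\N p$. For fixed finite sets $F$ and $Y$, a relation \eqref{relation} in $F\cup(tp+Y)$ from which $t$ does not cancel has one of the forms
\[
tp+c=a^jc',\qquad\qquad tp+c=\pm a^j(tp+c')\quad\text{with }\pm a^j\ne I,
\]
where $c,c'$ lie in a fixed finite set. Relations of the first form hold for only $O(\log T)$ integers $t\in[1,T]$. In the second form $|j|$ is bounded once $t$ is large, and each $j$ and sign allow at most one $t$. So infinitely many $t\in\N$ satisfy none of these relations.

Applying this to one-point sets, we choose $y_1,\dots,y_N\in\N p\setminus F$ successively, so that $F\cup Y$ is generic and the growth is fast enough for $Y$ to be $R$-spread. A relation in $F\cup(tp+Y)$ from which $t$ cancels is also a relation in $F\cup Y$, and hence is trivial. Thus $F\cup(tp+Y)$ is generic for infinitely many $t$. It remains to take $h=a^j$ with $j$ large.
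\end{proof}

For example, every unit vector of $L^2(\R)$ is a limit of functions $\psi$ for which $\{2^{j/2}\psi(2^jx-k):j\in\Z,\ k\in X\}$ is an orthonormal basis for some $X\subset\N$.

\begin{remark}
On the line one cannot ask for $X$ to be a whole lattice, even if $a$ varies. This can be read off from the characterizing equations of \cite{CCMW02}. If $(\psi,a,b\Z)$ is an orthonormal basis and $|a|>1$, one of them states that
\[
\sum_{j:\,a^j\in\Z}\hat\psi(a^j\xi)\overline{\hat\psi(a^j(\xi+1/b))}=0\quad\text{a.e.}
\]
Hence $\int|\hat\psi(\xi)\hat\psi(\xi+1/b)|\,d\xi\le1/(|a|-1)$. If such generators converged to a normalized Gaussian, orthogonality would force $|a|,|b|\to\infty$. The left side would then tend to $1$ and the right side to $0$.
\end{remark}

\section{The case of subgroups of $SL_2(\R)$}\label{sec-plane}

In this section we treat groups that need not have a tile.

\begin{theorem}\label{plane}
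Every infinite discrete subgroup of $SL_2(\R)$ is tame. Consequently, for a subgroup $H$ of $SL_2(\R)$, the set $\cW(H)$ is dense in $\cS_2$ if $H$ is infinite and discrete, and is empty otherwise.
\end{theorem}

Before giving the proof we draw a consequence.

\begin{corollary}\label{modular}
There is an orthonormal basis of $L^2(\R^d)$ of the form
\[
\{\psi(hx-\gamma):h\in SL_d(\Z),\ \gamma\in X\}
\]
if and only if $d=2$.
\end{corollary}

\begin{proof}
For $d=1$ the group is finite, and for $d=2$ Theorem~\ref{plane} applies. Let $d\ge3$, $H=SL_d(\Z)$ and $L=SL_d(\R)$. If a basis existed, $D|_H$ would be a multiple of the regular representation of $H$. Inducing to $L$, we see that $D\otimes L^2(L/H)$ would be a multiple of the regular representation of $L$. It contains $D$, because $L/H$ has finite volume. By \cite[Theorem 2]{CHH88}, every radial unit vector $f$ would then satisfy $|\ip f{D_gf}|\le\Xi(g)$ on $L$, where $\Xi$ is the Harish-Chandra function. For $g=\diag(s,1,\dots,1,1/s)$ and $s\to\infty$ one has $\Xi(g)=O(s^{1-d+\ve})$ for each $\ve>0$. But the Gaussian gives $\ip f{D_gf}=2s/(1+s^2)$.
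\end{proof}

The group $SL_2(\Z)$ acts ergodically on $\R^2$ \cite[Section 2.2]{Zim84}, so it has no tile. By Theorem~\ref{main} we may take $X$ of density zero. By Landau's density theorem \cite{Lan67}, $X$ is then not the spectrum of any set of finite positive measure.

\subsection{Proof of Theorem~\ref{plane}}

\begin{proof}
The second assertion follows from the first, from Theorem~\ref{main} and from section~\ref{sec-not}. Let $H\subset SL_2(\R)$ be infinite and discrete. Choose a unit vector $p$ that is not an eigenvector of any $h\in H\setminus\{\pm I\}$. After a rotation, $p=(0,1)$. We proceed in five steps.

\medskip\noindent$\bullet$ \emph{The spaces.}
Let $\cR$ consist of the functions $f$ of the form
\[
\hat f(r\theta)=\int_\R f^\circ(\theta,q)e^{-2\pi irq}dq\qquad(r\in\R,\ \theta\in S^1),
\]
where $f^\circ\in C_c^\infty(S^1\times\R)$, $f^\circ(-\theta,-q)=f^\circ(\theta,q)$, and $\int q^jf^\circ(\theta,q)\,dq=0$ for $0\le j\le9$. Thus $f^\circ$ is the Radon transform of $f$. For $f\in\cR$ we have $\hat f\in C^9$ and
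\begin{equation}\label{size}
|\partial^\beta\hat f(\xi)|\le C_{f,l}|\xi|^{10-|\beta|}(1+|\xi|)^{-l}\qquad(|\beta|\le9,\ l\ge0).
\end{equation}
Let $\cC$ be the set of $f\in\cR$ for which $f^\circ$ vanishes near $S^1\times\{0\}$. Let $\cE$ be the set of $f\in\cR$ for which $f^\circ(\theta,\cdot)=0$ whenever $|p\cdot\theta|$ is small enough.

We have $(T_yf)^\circ(\theta,q)=f^\circ(\theta,q-y\cdot\theta)$. If $h^t\theta=\varrho\theta'$ with $\varrho>0$ and $\theta'\in S^1$, then $(D_hf)^\circ(\theta,q)=|\det h|^{1/2}\varrho^{-1}f^\circ(\theta',q/\varrho)$. So $\cR$ and $\cE$ are translation invariant, and $\cC$ is invariant under all of $GL_2(\R)$. Small translates of an element of $\cC$ stay in $\cC$, and $T_{tp}f\in\cC$ for $f\in\cE$ and large $|t|$.

To see that $\cC$ is dense, use polar coordinates with $\theta$ in an open half circle and $r\in\R$, and take $f^\circ$ to be a tensor product there. It suffices to show that the functions $r^{10}\hat\gamma(r)$, with $\gamma\in C_c^\infty(\R\setminus\{0\})$, are dense in $L^2(|r|dr)$. If $U$ is orthogonal to them, the inverse Fourier transform of $r^{10}|r|U$ is supported at $0$. So $r^{10}|r|U$ is a polynomial $Q$, and $\int|Q|^2|r|^{-21}dr<\infty$. Then $Q$ vanishes to order greater than $10$ at the origin and has degree less than $10$. Hence $U=0$.

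\medskip\noindent$\bullet$ \emph{Decay of the brackets.}
Put $|f|_\sharp=\max_{|\beta|\le4}\sup_\xi(1+|\xi|)^6|\partial^\beta\hat f(\xi)|$. We claim that
\begin{equation}\label{decay}
|\ip f{D_hg}|\le C\|h\|^{-5}|f|_\sharp|g|_\sharp\qquad(f,g\in\cC,\ h\in SL_2(\R)).
\end{equation}
Rotating $f$ and $g$, we may assume that $h=\diag(s,1/s)$ with $s\ge1$. Then
\begin{equation}\label{Phi}
\ip f{D_hg}=s^{-1}\Phi(1/s),\qquad
\Phi(\nu)=\int\hat f(\nu\xi_1,\xi_2)\overline{\hat g(\xi_1,\nu\xi_2)}\,d\xi .
\end{equation}
Differentiation under the integral gives $|\Phi^{(4)}|\le C|f|_\sharp|g|_\sharp$. For $n\le3$, the number $\Phi^{(n)}(0)$ is a linear combination of the products
\[
\int r^k\partial_1^j\hat f(0,r)\,dr\cdot\overline{\int r^j\partial_2^k\hat g(r,0)\,dr},\qquad j+k=n .
\]
Since $f^\circ$ vanishes near $q=0$, we have $\int r^l\hat f(r\zeta)\,dr=0$ for all $l\ge0$ and $\zeta\ne0$. Differentiating $j$ times in $\zeta_1$ at $\zeta=(0,1)$, we see that the first factor vanishes if $k\ge j$. In the same way the second vanishes if $j\ge k$. So $\Phi^{(n)}(0)=0$ for $n\le3$, and Taylor's formula proves \eqref{decay}.

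The Haar measure of $\{h\in SL_2(\R):\|h\|\le s\}$ is $O(s^2)$. Therefore, if a subgroup $\Lambda$ meets a neighborhood $O$ of $I$ only in $I$, then
\begin{equation}\label{count}
\sum_{h\in\Lambda}\|h\|^{-3}\le C_O ,
\end{equation}
with a constant that depends only on $O$. Taking $\Lambda=H$ we get (T1), and also $\|f\|_*\le C|f|_\sharp$ on $\cC$. Since $|T_yf-f|_\sharp\to0$ as $y\to0$, (T2) follows.

\medskip\noindent$\bullet$ \emph{Proof of \textup{(T4)}.}
Let $f\in\cE$. Let either $g\in\cE$ and $\tilde p=\pm p$, or $g\in\cC$ and $\tilde p=0$. We show that
\[
J=|\ip{T_{tp}f}{D_hT_{t\tilde p}g}|\le C\|h\|^{-3}
\]
for large $|t|$, with $C$ independent of $t$ and $h$. By \eqref{count} this is enough. We may assume that $s=\|h\|$ is large. From \eqref{decay} we get $J\le Ct^8s^{-5}$.

There is $c>0$ such that $|p\cdot\zeta|\ge2c|\zeta|$ on the support of $\hat f$. Rotate $f$ and $g$ as before, keeping their names, and let $p',p''$ be the corresponding rotations of $p,\tilde p$. By \eqref{Phi},
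\[
J\le s^{-1}\int\Big|\int\hat f(\xi_1/s,\xi_2)\overline{\hat g(\xi_1,\xi_2/s)}\,e^{-2\pi it(p_2'-p_2''/s)\xi_2}d\xi_2\Big|\,d\xi_1 .
\]
If $|p_2'|\ge c$, then $|p_2'-p_2''/s|\ge c/2$. Eight integrations by parts and \eqref{size} give $J\le Ct^{-8}s^{-1}$. The geometric mean of our two bounds is $Cs^{-3}$.

If $|p_2'|<c$, then $c|\zeta|\le|\zeta_1|$ on the support of $\hat f$. By \eqref{size}, $|\hat f(\xi_1/s,\xi_2)|\le Cs^{-2}\xi_1^2(1+|\xi_2|)^{-2}$, and again $J\le Cs^{-3}$.

\medskip\noindent$\bullet$ \emph{Conjugates of $H$.}
By the Zassenhaus lemma \cite[Theorem 8.16]{Rag72}, there is a bounded open neighborhood $O$ of $I$, not containing $-I$, whose intersection with any discrete subgroup lies in a connected nilpotent subgroup. In $SL_2(\R)$ such subgroups are abelian. Let $a_\eta=\diag(1,\eta)$. We claim that
\begin{equation}\label{thick}
a_\eta Ha_\eta^{-1}\cap O=\{I\}\quad\text{for a sequence of values }\eta\to0^+ .
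\end{equation}
Otherwise, for every small $\eta>0$ there is a non-scalar $h_\eta\in H$ with $a_\eta h_\eta a_\eta^{-1}\in O$. Any two choices of $h_\eta$ commute, so the plane spanned by $I$ and $h_\eta$ does not depend on the choice. Since $O$ is open, this plane is locally constant in $\eta$, and hence constant. Thus $h_\eta=\alpha_\eta I+\beta_\eta h_0$ with $\beta_\eta\ne0$, for a fixed non-scalar $h_0\in H$.

The upper right entry of $h_0$ is nonzero, because $p$ is not an eigenvector. Since $O$ is bounded, the upper right entry of $h_\eta$ is at most $C\eta$ in modulus, and its diagonal is bounded. So $\beta_\eta\to0$ and $\alpha_\eta$ is bounded. This gives infinitely many elements of $H$ in a bounded set, a contradiction.

\medskip\noindent$\bullet$ \emph{Proof of \textup{(T3)}.}
Let $\gamma\in C_c^\infty(-1,1)$ equal one near $0$. For $f\in\cR$ and $0<\eta<1$ define
\[
\widehat{f_\eta}(\xi)=\gamma\big(\xi_2/(\eta\xi_1)\big)\hat f(\xi).
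\]
This multiplies $f^\circ$ by a smooth even function of $\theta$. So the map $f\mapsto f_\eta$ preserves $\cC$ and commutes with translations, and $f-f_\eta\in\cE$.

Let $f\in\cC$. The function $g_\eta=D_{a_\eta}f_\eta\in\cC$ has Fourier transform $\sqrt\eta\,\gamma(\xi_2/\xi_1)\hat f(\xi_1,\eta\xi_2)$. On its support $|\xi_2|\le|\xi_1|$, so \eqref{size} gives $|g_\eta|_\sharp\le C_f\sqrt\eta$. By \eqref{decay},
\[
\|f_\eta\|_*^2\le\sum_{h\in H}|\ip{g_\eta}{D_{a_\eta ha_\eta^{-1}}g_\eta}|
\le C_f\,\eta\sum_{h\in H}\|a_\eta ha_\eta^{-1}\|^{-3}.
\]
By \eqref{count}, this tends to zero along the sequence in \eqref{thick}, which does not depend on $f$. If now $f\in\cC_F$, we apply this to each $T_xf$, $x\in F$. We conclude that the functions $f-f_\eta\in\cE\cap\cC_F$ converge to $f$ in $\|\cdot\|_F$ along that sequence.
\end{proof}

\subsection{Other groups}

If $\cW(H)\ne\emptyset$, then $H$ is infinite and discrete, and its representation on $L^2(\R^d)$ is a multiple of the regular one. For cyclic groups and for subgroups of $SL_2(\R)$, Theorems~\ref{matrix} and~\ref{plane} show that these necessary conditions already imply density. We do not know whether this is so for every subgroup of $GL_d(\R)$.

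\begin{thebibliography}{CCMW02}

\bibitem[BvV26]{BvV26} I.~Belti\c t\u a and J.~T.~van Velthoven, \emph{Coherent frames with zero Beurling density}, arXiv:2604.00765.

\bibitem[BS26]{BS26} M.~Bownik and D.~Speegle, \emph{Simultaneous dilation and translation tilings of $\R^n$}, Amer. J. Math. \textbf{148} (2026), 473--503.

\bibitem[CM07]{CM07} C.~Cabrelli and U.~Molter, \emph{Density of the set of generators of wavelet systems}, Constr. Approx. \textbf{26} (2007), 65--81.

\bibitem[CDH99]{CDH99} O.~Christensen, B.~Deng and C.~Heil, \emph{Density of Gabor frames}, Appl. Comput. Harmon. Anal. \textbf{7} (1999), 292--304.

\bibitem[CCMW02]{CCMW02} C.~K.~Chui, W.~Czaja, M.~Maggioni and G.~Weiss, \emph{Characterization of general tight wavelet frames with matrix dilations and tightness preserving oversampling}, J. Fourier Anal. Appl. \textbf{8} (2002), 173--200.

\bibitem[CHH88]{CHH88} M.~Cowling, U.~Haagerup and R.~Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

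\bibitem[DLS97]{DLS97} X.~Dai, D.~Larson and D.~Speegle, \emph{Wavelet sets in $\R^n$}, J. Fourier Anal. Appl. \textbf{3} (1997), 451--456.

\bibitem[FOSZ14]{FOSZ14} D.~Freeman, E.~Odell, Th.~Schlumprecht and A.~Zs\'ak, \emph{Unconditional structures of translates for $L_p(\R^d)$}, Israel J. Math. \textbf{203} (2014), 189--209.

\bibitem[FO22]{FO22} H.~F\"uhr and V.~Oussa, \emph{Groups with frames of translates}, Colloq. Math. \textbf{167} (2022), 73--91.

\bibitem[IW06]{IW06} E.~Ionascu and Y.~Wang, \emph{Simultaneous translational and multiplicative tiling and wavelet sets in $\R^2$}, Indiana Univ. Math. J. \textbf{55} (2006), 1935--1949.

\bibitem[Lan95]{Lan95} E.~C.~Lance, \emph{Hilbert $C^*$-modules}, Cambridge University Press, 1995.

\bibitem[Lan67]{Lan67} H.~J.~Landau, \emph{Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math. \textbf{117} (1967), 37--52.

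\bibitem[LSST06]{LSST06} D.~Larson, E.~Schulz, D.~Speegle and K.~F.~Taylor, \emph{Explicit cross-sections of singly generated group actions}, Harmonic Analysis and Applications, Birkh\"auser, 2006, 209--230.

\bibitem[PR04]{PR04} J.~Packer and M.~Rieffel, \emph{Projective multi-resolution analyses for $L^2(\R^2)$}, J. Fourier Anal. Appl. \textbf{10} (2004), 439--464.

\bibitem[Rag72]{Rag72} M.~S.~Raghunathan, \emph{Discrete Subgroups of Lie Groups}, Springer, 1972.

\bibitem[Spe03]{Spe03} D.~Speegle, \emph{On the existence of wavelets for non-expansive dilation matrices}, Collect. Math. \textbf{54} (2003), 163--179.

\bibitem[vVV26]{vVV26} J.~T.~van Velthoven and F.~Voigtlaender, \emph{Wavelet orthonormal bases for nonexpansive dilations}, arXiv:2609.08746.

\bibitem[Wan02]{Wan02} Y.~Wang, \emph{Wavelets, tiling, and spectral sets}, Duke Math. J. \textbf{114} (2002), 43--57.

\bibitem[Zim84]{Zim84} R.~J.~Zimmer, \emph{Ergodic Theory and Semisimple Groups}, Birkh\"auser, 1984.

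\end{thebibliography}

\end{document}
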